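\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Irreducibility of localized free field realizations]{A short proof of the irreducibility criterion for localized free field realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Futorny, Grantcharov and Martins for the irreducibility of localizations of the first free field realization of $A_1^{(1)}$. The proof rests on a single $\mathfrak{sl}_2$-triple. It also determines the unique maximal submodule of the twisted localizations.
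\end{abstract}
\maketitle

\section{Introduction}

The first free field realization represents the affine Lie algebra $A_1^{(1)}$ by differential operators in infinitely many variables $x_n$, $y_m$. It goes back to \cite{JK} and \cite{BF}. The polynomials in these variables form an imaginary Verma module, whose irreducibility was studied in \cite{F}.

Futorny, Grantcharov and Martins \cite{FGM} inverted one variable $x_i$ and finitely many of the $y_m$, and determined when the resulting modules of polar parts are irreducible. To prove irreducibility they construct elements of the enveloping algebra that lower the degree of a given vector, and compute that the result is nonzero. These computations involve all the root vectors $e_n$ and are done separately for zero and nonzero central charge. To prove reducibility they construct explicit primitive vectors. The same method was used for an extended affine Lie algebra in \cite{LLW}. We know of no other proof of the criterion.

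In this paper we avoid both constructions. Let $M$ be the module before $x_i$ is inverted, and $\cD M$ its localization. A short induction shows that if $M$ is irreducible, then $e_{-i}$ is locally nilpotent on every proper submodule of $\cD M$. Hence $\cD M/M$ is irreducible exactly when $e_{-i}$ acts injectively on it, and this is an easy question about $\mathfrak{sl}_2$. The argument does not depend on the central charge, and it covers twisted localizations at the same time.

Several ingredients come from earlier work. Formula \eqref{leibniz} is the generalized conjugation of \cite{M}. A form of \eqref{EF}, the operators $f_ie_{-i}-A$, and the submodule of $e_{-i}$-nilpotent vectors all occur in \cite{FGM}. In particular, the proof of \cite[Theorem 6.3(ii)]{FGM} uses these operators, together with generalized conjugation, for nonintegral twists. What we add is to apply them inside $\cD M$, to vectors with a pole of high order, before passing to the quotient. The irreducibility of $M$ is known, see \cite{F}, \cite{BBFK}, \cite{GKMOS}; our proof of it uses an unused variable, as does \cite[Lemma 5.8]{FGM}. Finally, Theorem \ref{max} is an analog of the fact that a nonzero twisted simple module in category $\mathcal O$ has simple top, see \cite{AS} and \cite[Theorem 5.12]{CM}. Our modules lie outside that category. Apart from the realization itself, no result of these papers is assumed.

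Sections 2 and 3 introduce the modules and two commutation formulas. The criterion is stated in Section 4 and proved in Section 5. In Section 6 we deduce the results of \cite{FGM} on twisted localizations, and correct one exceptional case.

\section{Notation and conventions}

We work over $\C$ and write $\N=\{1,2,\dots\}$. The algebra $\g=\widehat{\mathfrak{sl}}_2$ has its usual basis $e_n,h_n,f_n$ $(n\in\Z)$, $c$, $d$, normalized so that $[e_m,f_n]=h_{m+n}+m\delta_{m,-n}c$. We put ${\bf x}=\{x_n\mid n\in\Z\}$, ${\bf y}=\{y_m\mid m\in\N\}$, $\widehat{\bf x}_i={\bf x}\setminus\{x_i\}$, and denote the partial derivatives by $\partial x_n$, $\partial y_m$.

Throughout we fix $J,K\in\C$, an integer $i$, and a finite, possibly empty, set $S\subset\N$. We set
$$
E=e_{-i},\qquad F=f_i,\qquad H=h_0-ic,\qquad \nu=J-iK.
$$
Then $[E,F]=H$, $[H,E]=2E$, $[H,F]=-2F$, and $(\ad E)^3=0$ on $\g$. Statements of \cite{FGM} are numbered as in its arXiv version.

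\section{Preliminaries}

\subsection{The realization}
The first free field realization (\cite{JK}, \cite{BF}; we follow \cite[\S 3.2]{FGM}) is the representation $\Phi$ of $\g$ by the differential operators
\begin{align*}
f_n&\mapsto x_n,\qquad c\mapsto K,\qquad
d\mapsto\sum_{m\in\Z}mx_m\partial x_m-\sum_{m>0}my_m\partial y_m,\\
h_n&\mapsto-2\sum_{m\in\Z}x_{m+n}\partial x_m+\delta_{n<0}\,y_{-n}+\delta_{n>0}\,2nK\partial y_n+\delta_{n,0}J,\\
e_n&\mapsto-\sum_{k,m\in\Z}x_{k+m+n}\partial x_k\partial x_m+\sum_{m>0}y_m\partial x_{-m-n}
+2K\sum_{m>0}m\,\partial y_m\partial x_{m-n}+(Kn+J)\partial x_{-n}.
\end{align*}
For $K=0$, deleting the terms that involve $\bf y$ gives a representation $\Phi'$ in the variables $\bf x$ alone.

\subsection{The modules and their localizations}
Suppose that $K\ne0$. Take the span of the monomials in $\bf y$ in which the $y_m$ with $m\in S$ may have negative exponents. Let $V$ be its quotient by the span of those monomials in which some $y_m$ with $m\in S$ has a nonnegative exponent. In this case $\g$ will act through $\Phi$. If $K=0$, let $V=\C$, and let $\g$ act through $\Phi'$. In both cases we have the $\g$-modules
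$$
M=\C[{\bf x}]\otimes V,\qquad
\cD^zM=x_i^z\,\C[x_i^{\pm1},\widehat{\bf x}_i]\otimes V\quad(z\in\C).
$$
The second is the {\em twisted localization} of $M$. We write $\cD M$ for $\cD^0M$; it contains $M$. In the notation of \cite[\S 4]{FGM},
$$
M=\Phi(S),\quad \cD M/M=\Phi(i,S)\quad\text{if }K\neq0,
\qquad\qquad \cD M/M=\Phi'(i)\quad\text{if }K=0.
$$

Let $M^r\subset M$ be the space of elements homogeneous of degree $r$ in $\bf x$, with $M^{-1}=0$. Then $M^0=V$ and $e_nM^r\subset M^{r-1}$. For $a\in z+\Z$ let $F^a\colon M\to\cD^zM$ be multiplication by $x_i^a$, an injective map. The element $H$ acts on $F^aM^r$ by the scalar $\nu-2r-2a$. Hence every submodule of $\cD^zM$ is spanned by $H$-eigenvectors.

The {\em order} of a nonzero $v\in\cD^zM$ is the lowest exponent $a\in z+\Z$ of $x_i$ that occurs in $v$. An $H$-eigenvector of order $a$ has the form $F^aw$ with $w\in M^r\setminus FM$ for some $r$. A nonzero vector of $\cD M$ lies outside $M$ exactly when its order is negative. We write $a\ll0$ to mean that the real part of $a$ is sufficiently negative.

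\subsection{Two commutation formulas}
For $g\in\g$, $w\in M$ and $a\in z+\Z$ we have
\begin{equation}\label{leibniz}
F^agw=\sum_{j=0}^{2}\binom aj(\ad F)^j(g)\,F^{a-j}w.
\end{equation}
Indeed, $g$ acts as a combination of $1$, $\partial x_i$, $(\partial x_i)^2$ with left coefficients that commute with the powers of $x_i$, and for these three operators \eqref{leibniz} is the Leibniz rule. Taking $g=E$, and using $[F,E]=-H$ and $[F,[F,E]]=-2F$, we obtain for $w\in M^r$
\begin{equation}\label{EF}
EF^aw=F^{a-1}(A_{a,r}\,w+FEw),\qquad\text{where } A_{a,r}=a(\nu-2r+1-a).
\end{equation}
For fixed $r$ we have $A_{a,r}\ne0$ when $a\ll0$.

\section{Irreducibility of the localized modules}

The following is the main theorem of \cite{FGM}.

\begin{theorem}[{\cite[Theorem 4.3]{FGM}}]\label{main}\leavevmode
\begin{itemize}
\item[(i)] For $K\ne0$, the module $\Phi(S)$ is irreducible, and $\Phi(i,S)$ is irreducible if and only if $J-iK\notin\Z$.
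\item[(ii)] For $K=0$, the module $\Phi'(i)$ is irreducible if and only if $J\notin\Z$.
\end{itemize}
\end{theorem}

Thus we have to show that $M$ is irreducible for $K\neq0$, and that, for every $K$, the quotient $\cD M/M$ is irreducible if and only if $\nu\notin\Z$. The main step is the next theorem. Denote by $T^z$ the space of vectors of $\cD^zM$ that are annihilated by some power of $E$.

\begin{theorem}\label{max}
Let $z\in\C$.
\begin{itemize}
\item[(i)] $T^z$ is a proper submodule of $\cD^zM$.
\item[(ii)] If $(J,K)\ne(0,0)$, then $T^z$ contains every proper submodule of $\cD^zM$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{The module $M$}

\begin{lemma}\label{simple}
If $(J,K)\neq(0,0)$, then $M$ is irreducible.
\end{lemma}

\begin{proof}
Let $N$ be a nonzero submodule, and take $0\neq v\in N\cap M^r$ with $r$ minimal. Then $e_nv=0$ for all $n$. We show that $\partial x_j(v)=0$ for all $j$.

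If $K\neq0$, choose $m$ with $\partial y_m(v)=0$. Then $\partial x_j(v)=[\partial y_m,e_{-m-j}]v=0$.

If $K=0$, write $e_n=J\partial x_{-n}-\sum_sx_{s+n}P_s$, where $P_s=\sum_{k+m=s}\partial x_k\partial x_m$, and choose $l$ with $\partial x_l(v)=0$. Then $P_sv=[e_{l-s},\partial x_l]v=0$ for all $s$. Hence $J\partial x_j(v)=e_{-j}v=0$, and $J\neq 0$.

So $v\in V$. This gives $V\subset N$ at once if $K=0$. If $K\ne0$, then $h_{-m}$ and $h_m$ act on $V$ as $y_m$ and $2mK\partial y_m$. The operators $y_m\partial y_m$ separate the monomials of $V$, and the $y_m$ and $\partial y_m$ lead from any monomial of $V$ to any other. So again $V\subset N$. Applying the $f_n$, we get $N=M$.
\end{proof}

\subsection{Proof of Theorem \ref{max}}
(i) Since $(\ad E)^3=0$, the equality $E^kv=0$ implies $E^{k+2}gv=0$ for all $g\in\g$. So $T^z$ is a submodule. For $0\ne w\in M^0$ and $a\ll0$, formula \eqref{EF} shows that every $E^kF^aw$ is a nonzero multiple of $F^{a-k}w$. So $T^z$ is proper.

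(ii) Let $N$ be a proper submodule of $\cD^zM$. By \eqref{leibniz}, the space
$$
W=\{w\in M\mid F^aw\in N\text{ for all }a\in z+\Z\}
$$
is a submodule of $M$. It is not all of $M$, because $N$ is proper. So $W=0$ by Lemma \ref{simple}. We claim that for every $r$,
\begin{equation}\label{vanish}
N\cap F^aM^r=0\qquad\text{for all }a\in z+\Z,\ a\ll0.
\end{equation}
We use induction on $r$, the case $r=-1$ being trivial. Take $a$ so negative that $N\cap F^{a+1}M^{r-1}=0$ and $A_{a-k,r}\ne0$ for all integers $k\ge0$. Suppose that $w\in M^r$ and $F^aw\in N$. By \eqref{EF},
$$
F^{a+1}Ew=(FE-A_{a,r})F^aw\in N\cap F^{a+1}M^{r-1}=0,
$$
so $Ew=0$. Now \eqref{EF} shows that $E^kF^aw$ is a nonzero multiple of $F^{a-k}w$. Hence $N$ contains $F^{a-k}w$, as well as $F^{a+k}w$, for all $k\geq0$. Thus $w\in W=0$, and \eqref{vanish} is proved.

Every $H$-eigenvector $v\in N$ lies in some $F^aM^r$. By \eqref{EF} we have $E^kv\in N\cap F^{a-k}M^r$, and this space is zero for large $k$. Therefore $N\subset T^z$. \qed

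\medskip

Since $EM^r\subset M^{r-1}$, we have $M\subset T^0$. In view of Lemma \ref{simple} and Theorem \ref{max}, it remains to show that $T^0=M$ if $\nu\notin\Z$, and that $T^0\neq M$ if $\nu\in\Z$. (Note that $\nu\notin\Z$ implies $(J,K)\ne(0,0)$.)

\subsection{The case $\nu\notin\Z$}\label{nonint}
Let $v=F^aw$, with $w\in M^r\setminus FM$, be an $H$-eigenvector of order $a<0$. Then $A_{a,r}\neq0$, so by \eqref{EF} the vector $Ev$ is nonzero and has order $a-1$. Repeating this, we see that no power of $E$ annihilates $v$. Hence $T^0=M$.

\subsection{The case $\nu\in\Z$}
Choose $r\geq0$ so large that $n=2r-\nu-2>|\nu|$, and take any $w\in M^r\setminus FM$, for instance a nonzero element of $x_{i+1}^rV$. The class $v$ of $F^{-1}w$ in $\cD M/M$ is nonzero and satisfies $Fv=0$ and $Hv=-nv$. The $\mathfrak{sl}_2$ relations give $FE^kv=k(n-k+1)E^{k-1}v$, so $FE^{n+1}v=0$.

The kernel of $F$ in $\cD M/M$ is $F^{-1}M/M$, and the eigenvalues of $H$ on it are at most $\nu+2$. But $H$ acts on $E^{n+1}v$ by $n+2>\nu+2$. So $E^{n+1}v=0$, that is, $E^{n+1}F^{-1}w\in M\subset T^0$. Hence $F^{-1}w\in T^0\setminus M$. This completes the proof of Theorem \ref{main}. \qed

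\section{Twisted localizations}

For $S=\emptyset$ the module $M$ is an imaginary Verma module if $K\neq 0$, and its reduced quotient if $K=0$. The next theorem, combined with Theorem \ref{main}, gives the results of \cite[\S 6]{FGM} for all $S$. Weights are taken with respect to $h_0,c,d$. A weight module is {\em dense} if its weights form a full coset of the root lattice. We write $\cD_i^z$ for $\cD^z$ when $i$ varies.

\begin{theorem}\label{twisted}\leavevmode
\begin{itemize}
\item[(i)] Let $z\notin\Z$. Then $\cD^zM$ is irreducible if and only if $(J,K)\ne(0,0)$ and $z-J+iK\notin\Z$. In that case all $e_n$ and $f_n$ act injectively on it.
\item[(ii)] Let $J-iK\notin\Z$. Then $f_i$ is locally nilpotent on $\cD M/M$, and all the other $e_n$ and $f_n$ act injectively.
\item[(iii)] The modules $\cD^zM$ and $\cD M/M$ are dense, and all their weight multiplicities are infinite.
\item[(iv)] $\cD_i^zM\simeq\cD_{i'}^{z'}M$ if and only if $i=i'$ and $z-z'\in\Z$.
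\end{itemize}
\end{theorem}

\begin{proof}
(i) and (ii). Let $z\notin\Z$. If $z-\nu\notin\Z$, then $A_{a,r}\neq0$ for all $a\in z+\Z$ and all $r$. As in \S\ref{nonint} we get $T^z=0$, so $\cD^zM$ is irreducible for $(J,K)\neq(0,0)$ by Theorem \ref{max}(ii). If $z-\nu\in\Z$, then $F^{\nu+1}M^0\subset T^z$ by \eqref{EF}, so $\cD^zM$ is reducible by Theorem \ref{max}(i).

Let $J=K=0$. Then $e_n$, $h_n$, $f_n$ send a monomial of total degree $\rho$ to combinations of monomials whose coefficients sum to $-\rho(\rho-1)$, $-2\rho$, $1$, respectively. So the weight vectors whose coefficients sum to zero span a submodule. It contains $x_i^z(x_{i-1}x_{i+1}-x_i^2)$ but not $x_i^z$, so $\cD^zM$ is reducible.

The assertions about the $f_n$ are clear. The injectivity of $E=e_{-i}$ follows from $T^z=0$ in (i) and from $T^0=M$ in (ii). For $n\neq-i$, the only term of $e_n$ that lowers the exponent of $x_i$ by two is $-x_{2i+n}(\partial x_i)^2$, and no term lowers it by more. So $e_n$ sends a vector of order $a\ne0,1$ to a nonzero vector of order $a-2$, which proves injectivity in both cases.

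(iii) The weights of all monomials lie in one coset of the root lattice. Fix a monomial $w\in V$, and consider the monomials $x_i^ax_{i+1}^px_kx_mw$ with $a\in z+\Z$, $\operatorname{Re}a<0$, $p\geq0$ and $k,m\neq i$. The sum $a+p$ takes every value in $z+\Z$, and $k+m$ takes every integer value in infinitely many ways. So each weight of the coset occurs infinitely often. For $z=0$ these monomials remain linearly independent modulo $M$.

(iv) The module $\cD_i^zM$ depends only on $i$ and $z+\Z$. Conversely, $f_n$ is surjective on it if and only if $n=i$, and the eigenvalues of $h_0$ form the set $J-2z+2\Z$.
\end{proof}

\begin{remark}
The condition $(J,K)\neq(0,0)$ in Theorem \ref{twisted}(i) is absent from \cite[Theorem 6.5(ii)]{FGM}. The proof above shows that it is needed. Theorem \ref{main} is not affected, since $\nu=0$ is an integer.
\end{remark}

\end{document}
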